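\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ket}[1]{|#1\rangle\!\rangle}
\newcommand{\bra}[1]{\langle\!\langle #1|}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Rigidity of Bosonic D-Branes at Finite Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the boundary states of the bosonic string in thermo field dynamics that are conformal for both the original and the thermal Virasoro operators. No linear boundary condition is assumed. The solutions are exactly the superpositions of Gaussian states whose gluing matrix is a symmetric involution. Hence an ordinary D-brane stays conformal under heating if and only if it is flat, and its state and tension are then independent of the temperature. The classification extends to Bogoliubov transformations that mix the modes, and we determine which of them preserve all flat branes.
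\end{abstract}

\maketitle

A D-brane \cite{pol} can be represented by the closed string state that it emits \cite{clny}, and its tension and couplings can be read off from that state. The basic requirement on such a boundary state is conformal invariance \cite{ish}. The simplest way to meet it is a linear relation between right- and left-movers, which describes a flat brane. However, a single compact boson already admits non-linear solutions \cite{su2}. It is therefore natural to ask which boundary states remain conformal when the string is heated.

The purpose of this Letter is to answer this question for the bosonic string in thermo field dynamics \cite{tu}. Thermal boundary states were introduced in this framework by Vancea \cite{van}, who imposed Neumann and Dirichlet conditions on the Bogoliubov transformed coordinates. The construction was extended to constant gauge fields \cite{agv1}, to $SU(1,1)$ transformations \cite{agv2}, to tori \cite{nsv} and to the Green-Schwarz string \cite{gs} (see \cite{rev1,rev2} for reviews and \cite{mvm} for the imaginary time approach). These works start from linear boundary conditions and exhibit particular solutions. Their conformal invariance refers to Virasoro operators built from thermal oscillators. As noted in \cite{rev1}, these differ from the original Virasoro operators, whose symmetry is broken by the thermal vacuum. Two further problems were posed in \cite{van}. One is the normalization of the thermal state, later fixed by analogy with $T=0$ in \cite{agv1}. The other is to find the restrictions that conformal invariance puts on Bogoliubov operators that mix the modes.

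We first solve the linear thermal boundary conditions in closed form, allowing them to couple the string to its copy. This settles uniqueness and normalization. We then drop linearity and derive the main result, the general solution of the two sets of Virasoro conditions. The restrictions on the Bogoliubov operators follow from the same argument.

Take a closed string with $d$ free coordinates, where $d=26$ in the conformal gauge and $d=24$ in the light-cone gauge. Its modes are $\alpha_k,\beta_k$ and those of its copy are $\tilde\alpha_k,\tilde\beta_k$. We multiply the timelike modes by $i$, so that the metric is $\delta^{\mu\nu}$, and we allow complex matrices throughout. With $N=2d$, define the $N$-component operators
\be
a_k=\binom{\alpha_k}{\tilde\beta_k},\qquad b_k=\binom{\tilde\alpha_k}{\beta_k},\qquad
[a^i_k,a^j_l]=[b^i_k,b^j_l]=k\,\delta^{ij}\delta_{k+l,0},\qquad [a^i_k,b^j_l]=0 .
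\ee
The thermal transformation of \cite{van}, at inverse temperature $\beta_T$, becomes
\be
a_k(\beta_T)=u_ka_k-v_kb_{-k},\qquad b_k(\beta_T)=u_kb_k-v_ka_{-k}.
\label{th}
\ee
Here $u_k=\cosh\theta_k$, $v_k=\sinh\theta_k$ and $\tanh\theta_k=e^{-\beta_T|k|/2}$ for $k\neq0$. As in \cite{van}, the zero modes are inert, $\theta_0=0$.

The zero modes commute with all the operators used below. We thus work at a fixed eigenvalue $q=(a_0,b_0)$, which may include winding, and denote the Fock vacuum by $\ket q$. Localized branes are obtained by summing or integrating over $q$.

Boundary states are not normalizable, so we treat them as formal series in the creation operators. We call $\ket\Psi$ \emph{admissible} if, for every $r$ and every $\epsilon>0$,
\be
|\bra q\,m\,\ket\Psi|\le C_{r,\epsilon}\,e^{\epsilon|m|}
\label{adm}
\ee
for all products $m$ of at most $r$ annihilation operators, where $|m|$ is the sum of their mode numbers. This says only that the mode expansions of the disc correlators of $\partial X$ and $\bar\partial X$ converge inside the disc. The oscillators and the Virasoro operators preserve admissibility.

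For any $N\times N$ matrix $\Lambda$ put
\be
\ket\Lambda=\exp\Big(\sum_{k>0}\frac1k\,a_{-k}\cdot\Lambda b_{-k}\Big)\ket q .
\label{gauss}
\ee
If $\Lambda^T\Lambda=1$ and $a_0=\Lambda b_0$, this state is annihilated by $a_k-\Lambda b_{-k}$ for all $k\in\mathbb Z$. We call a brane \emph{flat} if it is annihilated by all $\alpha_k+S\beta_{-k}$ for some orthogonal $S$. This includes the D$p$-branes with constant field strength. A flat brane and its copy correspond to
\be
\Lambda_S=-\begin{pmatrix}0&S\\ S^T&0\end{pmatrix}.
\ee

Let us begin with the linear boundary conditions at $T\neq0$,
\be
\big[a_k(\beta_T)-\Lambda b_{-k}(\beta_T)\big]\ket\Psi=0,\qquad k\in\mathbb Z .
\label{lin}
\ee
The equations of \cite{van,agv1} for the two copies are the case $\Lambda=\Lambda_S$. We take $\Lambda$ orthogonal with eigenvalues of modulus one, as happens when $\Lambda$ is real or $\Lambda^2=1$. The equation with $k=0$ is $a_0=\Lambda b_0$. The others read, for $k>0$,
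\begin{align}
(u_k+v_k\Lambda)\,a_k\ket\Psi&=(v_k+u_k\Lambda)\,b_{-k}\ket\Psi,\nonumber\\
(u_k+v_k\Lambda^T)\,b_k\ket\Psi&=(v_k+u_k\Lambda^T)\,a_{-k}\ket\Psi .
\end{align}
The matrices on the left are invertible, so these relations determine every coefficient of $\ket\Psi$ from the constant one. The solution is therefore unique up to a factor. In particular, the additional states of \cite{van}, whose terms leave one copy in its vacuum, do not solve the full system (compare the remarks in \cite{agv2,rev1}).

Let $\ket{\Lambda;\beta_T}$ be the solution obtained by writing (\ref{gauss}) with thermal oscillators on the thermal vacuum $\ket{q(\beta_T)}$. Since
\be
\bra q=\bra{q(\beta_T)}\prod_{k>0}u_k^{-N}\exp\Big(-\frac{v_k}{k\,u_k}\,a_k(\beta_T)\cdot b_k(\beta_T)\Big),
\ee
the mode $k$ contributes to its constant coefficient the convergent sum $u_k^{-N}\sum_j(-v_k/u_k)^j\,\mathrm{tr}\,\mathrm{Sym}^j\Lambda=\det(u_k+v_k\Lambda)^{-1}$. Hence
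\be
\ket{\Lambda;\beta_T}=\prod_{k>0}\frac{1}{\det(u_k+v_k\Lambda)}
\exp\Big(\frac1k\,a_{-k}\cdot\frac{v_k+u_k\Lambda}{u_k+v_k\Lambda}\,b_{-k}\Big)\ket q .
\ee
When $\Lambda^2=1$, the matrix in the exponent is $\Lambda$ and the determinant is $e^{\theta_k\mathrm{tr}\Lambda}$, which gives
\be
\ket{\Lambda;\beta_T}=\prod_{k>0}\Big(\tanh\frac{k\beta_T}{4}\Big)^{\frac12\mathrm{tr}\Lambda}\ket\Lambda .
\label{fixed}
\ee
Now $\Lambda_S^2=1$ and $\mathrm{tr}\,\Lambda_S=0$. Thus the thermal D$p$-brane \emph{equals} the doubled brane at $T=0$, normalization included. Its cylinder amplitudes are the same, and so is the tension obtained by comparing them with the open string channel.

We turn to conformal invariance. Combine the oscillators into a vector with $2N$ components,
\be
J_k=\binom{a_k}{b_{-k}},\qquad (J,J')=J^T\eta J',\qquad \eta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\ee
For a $2N\times2N$ matrix $x$, let $x^*=\eta x^T\eta$ and define the symmetrically ordered bilinears
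\be
E_{kl}(x)=\tfrac12\big[(J_k,xJ_l)+(J_l,x^*J_k)\big]=E_{lk}(x^*).
\ee
They satisfy
\begin{align}
[E_{kl}(x),E_{mn}(y)]={}&l\,\delta_{l+m,0}E_{kn}(xy)+k\,\delta_{k+m,0}E_{ln}(x^*y)\nonumber\\
&+l\,\delta_{l+n,0}E_{km}(xy^*)+k\,\delta_{k+n,0}E_{lm}(x^*y^*).
\label{EE}
\end{align}
The reparametrizations of the boundary of the doubled string are generated by
\be
K_n=(L^\alpha_n-L^\beta_{-n})-(\tilde L^\alpha_{-n}-\tilde L^\beta_n)=\tfrac12\sum_kE_{k,n-k}(1),
\qquad [K_n,J_k]=-kJ_{k+n}.
\label{K}
\ee
Imposing $K_n$ is weaker than imposing conformal invariance on each copy separately.

We allow any linear canonical transformation that fixes the zero modes and has Boltzmann-like decay,
\be
J^g_k=\sum_lg_{kl}J_l,\qquad \|g_{kl}-\delta_{kl}\|\le Ce^{-c(|k|+|l|)},\qquad g_{0k}=g_{k0}=\delta_{k0},
\label{g}
\ee
with $c>0$. The blocks $g_{kl}$ are $2N\times 2N$ matrices, so modes, directions and chiralities may all be mixed. The case (\ref{th}) is
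\be
g_{kl}=\delta_{kl}\,e^{-\theta_k\tau},\qquad \tau=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\label{gth}
\ee
Let $K^g_n$ be the operator (\ref{K}) built from $J^g$. A thermal brane in the sense of \cite{van} is annihilated by $K^g_n$. Thermo field dynamics changes the state of a system and keeps its operators, so the constraints $K_n$ remain in force too. The equations to be solved are therefore
\be
K_n\ket\Psi=K^g_n\ket\Psi=0,\qquad n\in\mathbb Z .
\label{main}
\ee

Let $\cA$ be the linear span of all products of one or more blocks $g_{kl}-\delta_{kl}$. We assume that $1\in\cA$, which excludes $g=1$ and transformations that leave some direction cold. By the Cayley-Hamilton theorem the assumption holds whenever one of these blocks is invertible, as in (\ref{gth}). Let $I$ be the ideal of polynomials in the entries of $\Lambda$ generated by the entries of
\be
\Lambda^Ta_0-b_0\qquad\text{and}\qquad M_x(\Lambda)=(\Lambda^T,\,-1)\,x\binom{\Lambda}{1},\quad x\in\cA .
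\label{ideal}
\ee
Note that $M_1=\Lambda^T\Lambda-1$. For orthogonal $\Lambda$, the equation $M_x=0$ says that $x$ preserves the subspace of vectors $\binom{\Lambda y}{y}$. Our main result is the following.

\emph{Let $g$ satisfy (\ref{g}) and $1\in\cA$. An admissible state solves (\ref{main}) if and only if}
\be
\ket\Psi=\mu\big(\ket\Lambda\big),
\label{sol}
\ee
\emph{where $\mu$ is a linear functional on the polynomials in $\Lambda$ that vanishes on $I$, applied to each Fock coefficient of (\ref{gauss}). The functional is unique. More generally, let $\cV$ be a space of admissible states that is stable under all $K_n$ and on which $K_n^g=K_n$ for all $n$. Then every state in $\cV$ has the form (\ref{sol}).}

To see that (\ref{sol}) is a solution, note first that its coefficients grow polynomially at fixed $r$, so it is admissible. Put $c^\pm_k=a_k\pm\Lambda b_{-k}$ and compute modulo $I$. Then $\Lambda^T\Lambda=\Lambda\Lambda^T=1$, and $c_k^-\ket\Lambda=0$ for all $k$. Hence
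\be
(1,\,-\Lambda)\,xJ_l\ket\Lambda=\Lambda M_x\,b_{-l}\ket\Lambda=0,\qquad x\in\cA,
\ee
so the operators $c^-_k$ built from $J^g$ also annihilate $\ket\Lambda$. Both sets of oscillators obey the identity
\be
2E_{kl}(1)=c^+_k\cdot c^-_l+c^+_l\cdot c^-_k .
\label{cc}
\ee
Summing over $k+l=n$ and applying $\mu$ gives (\ref{main}).

For the converse it is enough to treat a space $\cV$ as in the statement, since a solution of (\ref{main}) spans one. We shall show that the infinite sums $K^g_n-K_n$ can vanish on $\cV$ only if individual bilinears do. Invariant theory will then give (\ref{sol}).

By a \emph{kernel} we mean a real-analytic matrix function $X(z,w)=\sum X_{kl}z^kw^l$ on the torus $|z|=|w|=1$ with $X(w,z)=X(z,w)^*$. Its coefficients decay exponentially. By (\ref{adm}), each Fock coefficient of $E_{kl}(x)\ket\Psi$ grows more slowly than any exponential in $|k|+|l|$. Thus $Q(X)=\frac12\sum_{k,l}E_{kl}(X_{kl})$ converges absolutely on admissible states, coefficient by coefficient, and (\ref{K}) gives
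\be
[K_m,Q(X)]=-Q(\ell_mX),\qquad \ell_m=z^{m+1}\partial_z+w^{m+1}\partial_w .
\ee
It follows that the space $\cK$ of kernels with $Q(X)\cV=0$ is stable under all $\ell_m$.

Let $\cO$ be the ring of complex-valued real-analytic functions on the torus that are symmetric in $z$ and $w$. Let $\cM\subset\cK$ consist of the kernels $Y$ such that $sY\in\cK$ for every $s\in\cO$. This is an $\cO$-module, and by the Leibniz rule it is stable under the $\ell_m$. To produce elements of $\cM$, write $\vartheta_z=z\partial_z$ and observe that
\be
\ell_m\ell_n=z^{m+n}(\vartheta_z+n)\vartheta_z+w^{m+n}(\vartheta_w+n)\vartheta_w+(z^mw^n+z^nw^m)\vartheta_z\vartheta_w .
\ee
A second difference at fixed $m+n$ removes the first two terms:
\be
\ell_{m+1}\ell_{n-1}-2\ell_m\ell_n+\ell_{m-1}\ell_{n+1}=(z^mw^n+z^nw^m)(z-w)^2\partial_z\partial_w .
\label{diff}
\ee
Expanding $s\in\cO$ in its Fourier series and using absolute convergence, we conclude that
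\be
X\in\cK\quad\Longrightarrow\quad (z-w)^2\partial_z\partial_wX\in\cM .
\label{KM}
\ee
The combination (\ref{diff}) is a differentiator in the sense of Billig and Futorny \cite{bf}. Feigin, Kanel-Belov and Khoroshkin \cite{fkk} have shown that nonzero Witt submodules of symmetric polynomial densities, of weight other than $0$ and $1$, contain all multiples of a power of the discriminant. We need an analogue for analytic matrix kernels of weight $0$, and we prove it directly.

Choose a point $P$ off the diagonal $z=w$ at which the space $\cU(P)=\{Y(P):Y\in\cM\}$ has maximal dimension. Choose $Y_1,\dots,Y_h\in\cM$ whose values form a basis of it. Their values also form a basis of $\cU(P')$ for $P'$ near $P$. Off the diagonal, $\partial_z$ and $\partial_w$ are combinations of $\ell_0$ and $\ell_1$, so the first derivatives of the $Y_i$ at $P'$ lie in $\cU(P')$. Therefore $\cU(P')$ is a constant space $\cU$ near $P$. By analyticity, every element of $\cM$ takes values in $\cU$ on the whole torus. Exchanging $z$ and $w$ shows that $\cU^*=\cU$.

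By (\ref{KM}), the coefficients $X_{kl}$ with $k,l\ne0$ of any $X\in\cK$ belong to $\cU$. We apply this to $K^g_n-K_n=Q(X^{(n)})$, where
\be
X^{(n)}_{ml}=\sum_jg_{jm}^*\,g_{n-j,l}-\delta_{m+l,n}.
\ee
The bound (\ref{g}) shows that $X^{(n)}$ is a kernel and that $X^{(m+k)}_{ml}\to g_{kl}-\delta_{kl}$ as $m\to\infty$. Since $X^{(n)}\in\cK$, we obtain
\be
g_{kl}-\delta_{kl}\in\cU\qquad\text{for all }k,l.
\label{gU}
\ee

Next we show that, for some even $\rho$,
\be
(z-w)^\rho X\in\cK\qquad\text{for every kernel $X$ with values in $\cU$}.
\label{rho}
\ee
Take a basis $x_j$ of $\cU$ with $x_j^*=\pm x_j$. Put $e_j=x_j$ for the upper sign and $e_j=(z-w)x_j$ for the lower one. An antisymmetric analytic function is divisible by $z-w$, so the $e_j$ generate the $\cU$-valued kernels over $\cO$. Consider the ideal
\be
\cJ=\{s\in\cO:\ se_j\in\cM\ \text{for all }j\}.
\ee
If $Y_i=\sum_jf_{ij}e_j$, then $\det f$ does not vanish at $P$ and lies in $\cJ$ by Cramer's rule. So $\cJ\neq0$, and there is a largest power $(z-w)^\rho$ dividing all its elements. The exponent is even, because otherwise the quotients would be antisymmetric and could be divided again. Since $\ell_m(z-w)\in(z-w)\cO$, both $\cJ$ and the ideal $\cJ'=(z-w)^{-\rho}\cJ$ are stable under the $\ell_m$.

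The functions in $\cJ'$ have no common zero. At a common zero off the diagonal, repeated application of $\ell_0$ and $\ell_1$ would make all their derivatives vanish, forcing $\cJ'=0$. At a common zero on the diagonal, repeated application of $\ell_0$ would make them vanish along the whole diagonal, contrary to the choice of $\rho$. By compactness there are finitely many $s_i\in\cJ'$ with $\sum_i\bar s_is_i>0$ everywhere. This sum belongs to $\cJ'$ and is invertible in $\cO$. Thus $\cJ'=\cO$, which proves (\ref{rho}).

Now take $X=z^kw^lx+z^lw^kx^*$ in (\ref{rho}), with $x\in\cU$. On $\cV$ this gives
\be
\sum_{j=0}^\rho(-1)^j\binom\rho j E_{k+j,\,l+\rho-j}(x)=0 .
\ee
In other words, at fixed $n$ the restriction of $E_{k,n-k}(x)$ to $\cV$ is a polynomial in $k$ of degree less than $\rho$. Let $x,y\in\cU$ and $k+l\neq0$, and pick $m\notin\{0,k,-l\}$. For any $\rho$ distinct integers $k_i$ and any $\rho$ distinct integers $l_j$, Lagrange interpolation provides constants $\gamma_i,\gamma_j'$ such that
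\be
R=E_{km}(x)-\sum_i\gamma_iE_{k_i,\,k+m-k_i}(x),\qquad
R'=E_{-m,l}(y)-\sum_j\gamma'_jE_{l_j,\,l-m-l_j}(y)
\ee
annihilate $\cV$. Choose first the $k_i$ and then the $l_j$ so large that no mode index in $R$ is opposite to one in $R'$, except for $m$ and $-m$ in the leading terms. Then (\ref{EE}) gives $[R,R']=mE_{kl}(xy)$, so $E_{kl}(xy)$ annihilates $\cV$.

In particular, $xy$ is the coefficient $X_{12}$ of a kernel in $\cK$, and hence lies in $\cU$. Thus $\cU$ is an algebra, and (\ref{gU}) implies $\cA\subset\cU$. We may therefore set $y=1$, with the result
\be
E_{kl}(x)\,\cV=0\qquad\text{for }x\in\cU,\quad k+l\neq0 .
\label{bil}
\ee
For $x=1$ the same holds when $l=-k\neq0$. Indeed, for $0<k<|m|$,
\be
[E_{km}(1),E_{-m,-k}(1)]=mE_{k,-k}(1)+kE_{m,-m}(1),
\ee
and subtracting the same relation with $m\to-m$ isolates $E_{k,-k}(1)$.

It remains to solve these equations. For $k>0$ represent $a_{-k}$ and $b_{-k}$ by variables $\sqrt k\,\xi_k$ and $\sqrt k\,\zeta_k$. For $k,l>0$, the operators
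\be
E_{-k,l}(1)=\sqrt{kl}\,\Big(\xi_k\cdot\frac{\partial}{\partial\xi_l}-\zeta_l\cdot\frac{\partial}{\partial\zeta_k}\Big)
\label{gl}
\ee
generate the general linear group acting on the \emph{mode} index. Let $\ket\Psi\in\cV$ and set the variables with $k>n$ to zero. Each homogeneous part of $\ket\Psi$ is then a $GL(n)$-invariant polynomial in $N$ vectors and $N$ covectors. By the fundamental theorems of invariant theory \cite{weyl}, such an invariant is a polynomial in the $N^2$ contractions
\be
Z^{ij}=\sum_k\xi^i_k\zeta^j_k ,
\ee
and these are algebraically independent for $n\ge N$. The polynomials obtained for different $n\geq N$ therefore agree, and $\ket\Psi=F(Z)\ket q$ for a unique formal series $F$. Since $\ket\Lambda=\exp(\sum\Lambda_{ij}Z^{ij})\ket q$, this is (\ref{sol}) with the unique functional $\mu(p)=p(\partial/\partial Z)F|_{Z=0}$.

Finally, for an arbitrary matrix $\Lambda$,
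\be
E_{12}(x)\ket\Lambda=b_{-1}\cdot M_x(\Lambda)\,b_{-2}\ket\Lambda,\qquad
E_{01}(1)\ket\Lambda=(\Lambda^Ta_0-b_0)\cdot b_{-1}\ket\Lambda .
\ee
Apply $\mu$, use (\ref{bil}) and put $\xi_1=\xi_2=0$. The variables $\zeta_1$, $\zeta_2$ and $Z$ are then algebraically independent. Expanding in them shows that $\mu$ vanishes on every polynomial multiple of the entries of (\ref{ideal}). This completes the proof.

Let us apply the result to the thermal transformation (\ref{gth}). The algebra $\cA$ is spanned by $1$ and $\tau$, and $M_\tau=\Lambda^T-\Lambda$. The equations (\ref{ideal}) become
\be
\Lambda^T=\Lambda,\qquad\Lambda^2=1,\qquad\Lambda(a_0\pm b_0)=\pm(a_0\pm b_0).
\label{grass}
\ee
They do not contain the temperature. Moreover, the oscillators at two different temperatures are related by (\ref{gth}) with $\theta_k$ replaced by the difference of the two angles, so the result applies in the Fock space of either one. Hence \emph{a state that is conformal at two different temperatures is conformal at all temperatures.}

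In this case the solutions (\ref{sol}) are limits of ordinary linear combinations. Let $W_\pm$ be the eigenspaces of a solution of (\ref{grass}). The linearized equations say that $\delta\Lambda=2(t+t^T)$, where $t:W_+\to W_-$ is linear and $t(a_0+b_0)=t^T(a_0-b_0)=0$. Every small $t$ of this kind gives an exact solution, whose eigenspaces are the graphs of $t$ and $-t^T$. By the Jacobian criterion the equations define a smooth variety, and $I$ is the full ideal of polynomials vanishing on it. On polynomials of bounded degree, $\mu$ is therefore a finite combination of evaluations at points of the variety. Thus \emph{the admissible solutions of (\ref{main}) are exactly the coefficientwise limits of linear combinations of the states $\ket\Lambda$ obeying (\ref{grass}).} Their thermal normalization is given by (\ref{fixed}).

At $q=0$ the variety is the union of the complexified Grassmannians $O(N)/(O(j)\times O(N-j))$, with $0\le j\le N$. The branes $\Lambda_S$ of \cite{van,agv1} lie in a family of dimension $d(d-1)/2$ inside the component $j=d$, which has dimension $d^2$. For $d=26$ these dimensions are $325$ and $676$. All the other points entangle the string with its copy. For real $\Lambda$ they belong to the family known at zero temperature as permeable interfaces \cite{bbdo}.

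We can now decide which ordinary branes survive heating. Let $|B\rangle$ and $|B'\rangle$ be nonzero admissible conformal boundary states of the string and of its copy. Write their product with thermal oscillators on the thermal vacuum. This thermal image is annihilated by $K^g_n$ automatically. Suppose that it is annihilated by $K_n$ too. Then the product has the form (\ref{sol}) in each pair of zero mode sectors in which the factors are nonzero.

Each generator (\ref{gl}) is a sum of operators of the two copies, so each factor is a joint eigenvector. The eigenvalues form a character of the general linear algebra, that is, a multiple of the trace. The multiple is zero, because any given monomial involves only finitely many modes. By the same invariant theory as above, the factors are series $f(Z')$ and $f'(Z'')$ in
\be
Z'=\sum_{k>0}\frac1k\,\alpha_{-k}\beta_{-k}^T,\qquad Z''=\sum_{k>0}\frac1k\,\tilde\alpha_{-k}\tilde\beta_{-k}^T .
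\ee
Since $\mu$ vanishes on the multiples of $\Lambda-\Lambda^T$, the series $F$ depends only on $Z+Z^T$. This gives
\be
f(Z')f'(Z'')=f(Z'+Z'')f'(0)=f(0)f'(Z'+Z'').
\ee
So $f$ and $f'$ are multiples of the same exponential, and $\mu$ is a multiple of the evaluation at some $\Lambda_S$. The matrix $S$ is the same in all sectors, since every sector of $|B\rangle$ is paired with every sector of $|B'\rangle$. Thus \emph{the thermal image satisfies the original Virasoro conditions if and only if both branes are flat and have the same $S$.} In particular, the non-linear branes of \cite{su2} do not survive at any $T>0$.

These conclusions persist if we add a sector on which $g$ does not act, such as ghosts or an internal conformal field theory, with boundary generators $K'_n$. A state is then a linear map $\phi\mapsto\ket{\Psi(\phi)}$ from the bras of that sector to admissible states. The total conformal conditions are
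\be
K_n\ket{\Psi(\phi)}=K^g_n\ket{\Psi(\phi)}=-\ket{\Psi(\phi K'_n)} .
\ee
The image of the map is a space $\cV$ of the kind treated above. Each $\ket{\Psi(\phi)}$ is therefore of the form (\ref{sol}), and the two sectors are separately conformal.

The argument also yields the restrictions on Bogoliubov operators asked for in \cite{van}. Let $\Lambda$ be orthogonal with $a_0=\Lambda b_0$, and let $\cV$ be spanned by $\ket\Lambda$. Then (\ref{cc}) gives $1\in\cU$, which is all that the assumption $1\in\cA$ was needed for. So, for any $g$ obeying (\ref{g}), all the $K^g_n$ annihilate $\ket\Lambda$ if and only if $M_x(\Lambda)=0$ for every block $x=g_{kl}$.

To apply this to $\Lambda_S$, split $J_k$ into the doublets $(\alpha_k,\tilde\alpha_{-k})$ and $(\beta_{-k},\tilde\beta_k)$, and split $x$ into the corresponding blocks $x_{ij}$. The condition becomes
\be
x_{12}-x_{11}S+Sx_{22}-Sx_{21}S=0 .
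\label{xS}
\ee
Suppose that it holds for every orthogonal $S$, with $d\ge2$. Replacing $S$ by $-S$ separates it into $x_{11}S=Sx_{22}$ and $x_{12}=Sx_{21}S$. The choice $S=1$ gives $x_{11}=x_{22}$ and $x_{12}=x_{21}$. Both matrices then commute with all reflections, so they act only on the doublet index. Finally, $x_{12}(1-S^2)=0$ for all $S$ forces $x_{12}=0$. Conversely, such matrices satisfy (\ref{xS}).

Hence \emph{$g$ keeps all flat branes conformal if and only if it is a spacetime scalar, does not mix the two doublets, and acts on them with the same coefficients.} Mode mixing is allowed. The two doublets have opposite commutators, so any scalar canonical transformation of the first can be copied to the second. On the other hand, the $SU(1,1)$ transformations of \cite{agv2} act on the two doublets by complex conjugate matrices. When they obey (\ref{g}), the resulting branes satisfy the original Virasoro conditions only if these matrices are real.

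We should state the limits of the analysis. As in \cite{van}, the temperature is that of the world-sheet oscillators, and no gas of strings in spacetime is considered. The zero modes and the ghosts are not heated, and the superstring is not treated. We have not imposed the open string consistency conditions on general superpositions. These conditions can only select among the solutions (\ref{sol}).

In summary, we have obtained the general solution of the original and the thermal conformal boundary conditions, for every exponentially decaying Bogoliubov transformation with $1\in\cA$. Linear gluing, which earlier constructions assume, is a consequence of these conditions up to superposition. At thermal equilibrium the gluing matrices are the symmetric involutions. The factorized solutions are precisely the flat D-branes, whose boundary state and tension do not depend on the temperature.

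\end{document}
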